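\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{On the number of locally constructible balls\\ and shellable spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Benedetti and Ziegler (2011) bounded the number of locally constructible (LC)
simplicial $d$-spheres and $d$-balls with $N$ facets by $2^{d^2N}$. We lower
this bound to $(4d^2(d+1))^N$, and we find the true order of the exponent for
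several classes of triangulations:
\begin{compactitem}[--]
\item There are $d^{\Theta(N)}$ LC $d$-balls, and $d^{\Theta(N)}$ $2$-LC
$d$-manifolds.\\
(For the latter, Benedetti and Pavelka had the bound $2^{d^3N/2}$.)
\item There are $d^{\Theta(N/d)}$ shellable $d$-spheres.\\
(So their exponential growth rate tends to $1$ as $d$ grows.)
\item There are at most $N^{O(N/d)}$ simplicial $d$-spheres altogether.\\
(This is sharp when $N$ is a power of $d$ with a fixed exponent larger than
one, a range that Benedetti and Ziegler asked about.)
\end{compactitem}
\end{abstract}

\section{Introduction}

In simplicial quantum gravity, an integral over metrics is replaced by a sum
over triangulations. For this sum to converge, the number of triangulations
with $N$ facets must be at most exponential in $N$. For the $2$-sphere this
holds by the work of Tutte \cite{Tutte}. For spheres of higher dimension it is
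a well-known question, publicized by Gromov \cite{Gromov}, and it is open even
in dimension three; see Durhuus and Pavelka \cite{DP} for a recent account.

Exponential bounds are known for restricted classes. Durhuus and Jonsson
\cite{DJ} proved one for the \emph{locally constructible} (LC) $3$-spheres,
which arise from a tree of tetrahedra when adjacent boundary triangles are
glued, one pair at a time. Mogami \cite{Mogami} improved their constant.
Benedetti and Ziegler \cite{BZ} treated all dimensions. They proved that
\[
\{\textrm{shellable}\}\subseteq\{\textrm{constructible}\}\subseteq\{\textrm{LC}\}
\]
for spheres and balls, and that the LC $d$-spheres and $d$-balls with $N$
facets number at most $2^{d^2N}$ for large $N$. (Their precise bound
\cite[Theorem~4.4]{BZ} is $2^{(2/3+o(1))d^2N}$.) Benedetti and Pavelka
\cite{BP} later obtained the bound $2^{d^3N/2}$ for the wider class of $2$-LC
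manifolds. As far as we know, the exponent $d^2N$ has not been improved even
for shellable spheres. It is the bound used by Yang \cite{Yang} for shellable
spheres, and by Benedetti and Menara \cite{BM} for constructible ones.

How do these numbers really depend on $d$? The earlier proofs pay for each of
the roughly $dN/2$ gluings in a local construction. However, a simplicial
complex is determined by the vertex sets of its facets, and fewer than $N$
gluings identify any vertices. This observation leads to our first result.

\begin{mainthm}[Theorem~\ref{thm:LC}]
For $d\ge2$ and all $N$, there are fewer than $(4d^2(d+1))^N$ LC simplicial
$d$-complexes with $N$ facets. For $d\ge3$, there are at most $d^{O(N)}$
$2$-LC $d$-manifolds with $N$ facets. Both bounds are optimal up to the
constant in the exponent, already for balls.
\end{mainthm}

\noindent
Here and below, implied constants depend neither on $d$ nor on $N$. For
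shellable spheres we gain a further factor of $d$ in the exponent.

\begin{mainthm}[Theorem~\ref{thm:shellable}]
For $d\ge3$ and all $N$, there are at most $d^{O(N/d)}$ shellable $d$-spheres
with $N$ facets. This is optimal up to the constant in the exponent whenever
$N>8d^2$ and $N\equiv2\pmod d$.
\end{mainthm}

\noindent
Thus the logarithm of the growth rate of shellable spheres, previously known
to be $O(d^2)$, has order exactly $(\log d)/d$. The same holds for simplicial
polytopes.

Part of the proof does not use shellability, and so it says something about
Gromov's question. The known bounds on the number of all $d$-spheres have the
form $N^{\gamma N}$. Rivasseau \cite{Rivasseau} obtained $\gamma=1/3$ for $d=3$
and $\gamma=3/4$ for $d=4$, up to exponential factors, with larger exponents in
higher dimensions. See \cite[Section~3]{GHL} for a survey that includes an
improvement for $d=3$, and \cite{CP} for coloured triangulations. We show that
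the exponent tends to zero.

\begin{mainthm}[Theorem~\ref{thm:all}]
For $d\ge3$ and all $N$, there are at most $N^{O(N/d)}$ simplicial $d$-spheres
with $N$ facets.
\end{mainthm}

\noindent
At the end of \cite{BZ} the authors ask about the number of LC spheres when $N$
is polynomial in~$d$, and whether the LC condition matters there. For the order
of the exponent, it does not.

\begin{cor*}[Corollary~\ref{cor:poly}]
Fix $1<a\le b$. If $d$ is large, $d^a\le N\le d^b$ and $N\equiv2\pmod d$, then
the LC $d$-spheres with $N$ facets and all $d$-spheres with $N$ facets both
number $d^{\Theta(N/d)}$, with constants depending on $a$ and $b$.
\end{cor*}

Two questions remain open. We do not know whether $d^{O(N/d)}$ bounds the
number of LC spheres for \emph{all} $N$: when $d$ is fixed and $N\to\infty$,
our results place this number between $d^{\Omega(N/d)}$ and $(4d^2(d+1))^N$.
Nor do we answer Gromov's question.

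Several of our tools come from elsewhere. The count of trees of simplices is
from \cite{BZ}. The planarity of links of codimension three is also the key
point in \cite{Mogami,BP}. Encoding local moves in an order chosen by the
decoder is in the spirit of Sleator, Tarjan and Thurston \cite{STT}. Describing
a large set through a small sample of it is the idea behind the container
method of Kleitman--Winston \cite{KW} and Sapozhenko \cite{Sapozhenko}; here
the sample is decoded with the linear equations satisfied by the fundamental
cycle.

\subsection{Definitions and notation}

\subsubsection{Complexes and manifolds}

We count finite simplicial complexes, up to isomorphism unless a labeling is
specified. Faces are sets of vertices, and we write $F-x+w$ for
$(F\setminus\{x\})\cup\{w\}$. In a pure $d$-complex, the \emph{facets} are the
$d$-faces and the \emph{ridges} are the $(d-1)$-faces. Every ridge will lie in
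at most two facets. The \emph{dual graph} has the facets as \emph{nodes}, and
the ridges that lie in two facets as \emph{arcs}. For a face $\tau$, let
$G_\tau$ be the subgraph induced on the facets that contain~$\tau$.

A \emph{$d$-manifold} is a triangulation of a connected manifold, possibly with
boundary. Since homology manifolds of dimension at most two are manifolds, the
link of each $(d-3)$-face is a $2$-sphere or a disc. If the manifold is closed,
this link is a $2$-sphere, and the link of each $(d-2)$-face is a cycle.

A \emph{shelling} is an ordering $F_1,\dots,F_N$ of the facets such that, for
$i\ge2$, the simplex $F_i$ meets the union of the earlier ones in a nonempty
union of ridges.

\subsubsection{Local constructions}

Let $C$ be a pure $d$-complex with $N$ facets, and let $E$ be its set of arcs.
For $H\subseteq E$, let $C_H$ be the cell complex obtained from disjoint copies
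of the facets by gluing them only along the ridges in $H$. The copies of a
nonempty face $\tau$ in two facets are identified in $C_H$ if and only if these
facets are joined by a path in $G_\tau\cap H$. If $T$ is a spanning tree of the
dual graph, then $C_T$ is a \emph{tree of $d$-simplices}, and it has $N+d$
vertices. In this notation, the definitions of \cite{DJ,BZ,BP} read as follows.

\begin{definition}\label{def:LC}
Let $t\in\{1,2\}$ and $d>t$. The complex $C$ is \emph{$t$-LC} if $C=C_E$, and
there are a spanning tree $T$ and an ordering $e_1,e_2,\dots$ of $E\setminus T$
with the following property: each $e_i$ contains a $(d-1-t)$-face $\tau$ such
that the two endpoints of $e_i$ are joined in $G_\tau$ by a path of arcs from
$T\cup\{e_1,\dots,e_{i-1}\}$. \emph{LC} means $1$-LC.
\end{definition}

Let $t_d(N)$ be the number of trees of $N$ $d$-simplices. By
\cite[Proposition~4.2 and Corollary~4.3]{BZ},
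\begin{equation}\label{eq:trees}
\frac{\binom{dN}{N}}{((d-1)N+1)\,((d-1)N+2)\,d!}\ \le\ t_d(N)\ <\ (ed)^N .
\end{equation}

\subsubsection{Counting by questions}

For an integer $M$ and a real number $k$ with $0<k\le M$, we have
\begin{equation}\label{eq:binom}
\sum_{j\le k}\binom Mj\ \le\ \Big(\frac Mk\Big)^k\Big(1+\frac kM\Big)^M
\ \le\ \Big(\frac{eM}{k}\Big)^k .
\end{equation}
A \emph{decoder} is a deterministic procedure that asks yes/no questions about
an unknown object; any choices it makes follow a fixed rule. By
\eqref{eq:binom}, the runs with at most $M$ questions and at most $k$ positive
answers produce at most $(eM/k)^k$ different outputs. We will often use the
following special case, for $d\ge3$:
\begin{equation}\label{eq:small}
\text{a set of size $d^{O(1)}N$ has at most $d^{O(N/d)}$ subsets of size $O(N/d)$.}
\end{equation}

\section{On LC and 2-LC complexes}

This section is devoted to the following result.

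\begin{thm}\label{thm:LC}\leavevmode
\begin{compactenum}[\rm(i)]
\item For $d\ge2$, the number of LC $d$-complexes with $N$ facets is at most
\[
t_d(N)\,\Big(e\tbinom{d+1}{2}\Big)^N\ <\ \big(4d^2(d+1)\big)^N .
\]
\item For $d\ge3$, the number of $2$-LC $d$-manifolds with $N$ facets is at
most $(6000\,d^{19})^N$.
\item For $d\ge2$ and $N$ large in terms of $d$, there are at least $d^N$ LC
$d$-balls with $N$ facets.
\end{compactenum}
\end{thm}

\noindent
Part (iii) follows from \eqref{eq:trees}: trees of simplices are LC balls, and
$\binom{dN}{N}^{1/N}$ tends to $d\,(\frac d{d-1})^{d-1}\ge2d$. For parts (i)
and (ii) we hand the tree $C_T$ to a decoder. It keeps a set $H$ of arcs,
initially $T$, and at all times it knows $C_H$. Its task is to reach $H=E$.

\subsection{Most gluings are forced}

Suppose that two distinct unglued ridges of $C_H$ have the same vertices. Then
they have the same image in the simplicial complex $C$. So they form an arc,
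and their gluing map is the identity on vertices. The decoder can add this arc
to $H$ without asking anything. We say that it \emph{saturates} $H$ if it
repeats this as long as possible.

\begin{lemma}\label{lem:forced}
If the decoder saturates $H$ at the start, and again after every other addition
of an arc, then fewer than $N$ arcs are added other than by saturation.
\end{lemma}

\begin{proof}
If $H$ is saturated, the two copies of a ridge in $E\setminus H$ have different
vertex sets in $C_H$. Gluing them lowers the number of vertices. This number
starts at $N+d$ and never drops below $d+1$.
\end{proof}

\subsection{Counting the LC gluings}

If $\sigma$ is a $(d-2)$-face, then $G_\sigma$ has maximum degree at most two.
A \emph{fan} is a pair consisting of such a face $\sigma$ and a component of
$G_\sigma\cap H$ that is a path with at least one arc. The decoder sees a fan
in $C_H$ as the set of simplices around a boundary $(d-2)$-cell. The
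\emph{ends} of the fan are the two unglued ridges that contain this cell.

\begin{proof}[Proof of Theorem~\ref{thm:LC}(i)]
The decoder saturates $H$. While there is a current fan that it has not asked
about, it picks one and asks whether its two ends are the same ridge of $C$. If
they are, it glues them and saturates. The gluing map is known, since it fixes
the common $(d-2)$-cell.

When the decoder stops, we have $H=E$. Otherwise, let $e_i$ be the first arc in
Definition~\ref{def:LC} that is not in $H$. Its endpoints are joined by a path
in $G_\sigma\cap H$, for some $(d-2)$-face $\sigma\subset e_i$. Together with
$e_i$ this path forms a cycle, which is a whole component of $G_\sigma$. So the
path is a fan whose ends are the two copies of $e_i$. The decoder has asked
about this fan, and has therefore added $e_i$, a contradiction.

To count the questions, build up $H$ one arc at a time from the empty set. An
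arc contains $d$ faces $\sigma$, and it creates at most one new fan for each of
them. There are at most $(d+1)N/2$ arcs, hence at most $\binom{d+1}2N$
questions. Fewer than $N$ answers are positive, by Lemma~\ref{lem:forced}. Now
apply \eqref{eq:binom} and \eqref{eq:trees}, and note that $e^2/2<4$.
\end{proof}

For $d=4$ we have $t_4(N)\le(256/27)^N$, so we get $258^N$ in place of the
bound $6117^N$ of \cite{BZ}. For $d=3$, Mogami's count \cite{Mogami} of at most
$3^{2N+2}$ spheres per tree remains better than ours.

\subsection{Counting the 2-LC gluings}

Let $C$ be a $2$-LC $d$-manifold and let $\tau$ be a $(d-3)$-face. The graph
$G_\tau$ is dual to the link of $\tau$, so it comes with a drawing in the
$2$-sphere. We draw three half-arcs at each node, one for each ridge of that
facet that contains $\tau$. The half-arcs of boundary ridges are left dangling.

A \emph{patch} is a set $P$ of nodes of $G_\tau$ such that the induced graph
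$G_\tau[P]$ is connected and has all its arcs in $H$. A half-arc at a node of
$P$ is \emph{loose} if it is not part of an arc of $G_\tau[P]$. Walking around
a region of the plane graph $G_\tau[P]$, we meet a cyclic list of loose
half-arcs. The size of this list is the \emph{length} of the region. The
decoder stores a patch as a set of facets, each with its copy of $\tau$ marked.
It can compute the nonempty lists: they are the boundary circles of the surface
obtained by gluing the triangles $F\setminus\tau$, for $F\in P$, along the arcs
of $G_\tau[P]$.

Suppose that an arc of $H$ joins two disjoint patches $P,P'$ of $G_\tau$. Being
connected, $G_\tau[P']$ lies in a single region of $G_\tau[P]$, of length $a$,
say. Likewise $G_\tau[P]$ lies in a single region of $G_\tau[P']$, of length
$a'$. These two regions intersect in an annulus. The arcs between $P$ and $P'$,
which we call \emph{bridges}, run across this annulus. If there are $k$
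bridges, they cut it into $k$ regions, the \emph{gaps}. The $i$-th gap inherits
$p_i$ consecutive loose half-arcs from $P$ and $q_i$ from~$P'$. Its length is
$\ell_i=p_i+q_i$, and
\begin{equation}\label{eq:gaps}
a=k+\textstyle\sum p_i,\qquad a'=k+\sum q_i .
\end{equation}
The other regions of $G_\tau[P]$ and $G_\tau[P']$ survive unchanged in
$G_\tau[P\cup P']$. We fix one gap of maximal length, and call all other gaps
\emph{small}.

Given a bridge in $H$, one of its two sides, and the pair $(p,q)$ of the gap on
that side, the decoder can find the next bridge. It walks along the two
boundary circles from that side of the known bridge, skips $p$ edges on the
first and $q$ on the second, and glues the next two edges, respecting the
direction of the walk.

\begin{proof}[Proof of Theorem~\ref{thm:LC}(ii)]
Put $\mu=\binom{d+1}3$ and $M=\mu N$. Thus $M$ is the total number of nodes of
all the graphs $G_\tau$.

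\smallskip\noindent\emph{The decoder.}
It keeps the nodes of each $G_\tau$ partitioned into patches, initially
singletons, and it starts by saturating $H$. While some arc of $H$ joins two
patches $P\ne P'$ of some $G_\tau$, it \emph{merges} them as follows. For each
side of each bridge that is in $H$, or that enters $H$ during the merge, it
asks once:
\begin{quote}
Is the gap on this side small, with the bridge at its other end not yet in $H$?
\end{quote}
A positive answer is accompanied by the pair $(p,q)$ of that gap. The decoder
then adds the new bridge and saturates. Any bridge can be reached from any
other through small gaps. So in the end all bridges are in $H$, and the patch
$P\cup P'$ replaces $P$ and $P'$.

When no merge is possible, the patches are the components of the graphs
$G_\tau\cap H$. Then $H=E$. Indeed, the first missing arc $e_i$ of
Definition~\ref{def:LC} would have both endpoints in one patch, and so it would
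be in $H$.

Each arc of each $G_\tau$ is a bridge at most once, so there are at most $3M$
questions. By Lemma~\ref{lem:forced}, fewer than $N$ answers are positive.

\smallskip\noindent\emph{Small gaps are short on average.}
We claim that the sum of $\sqrt{\ell_i}$ over all small gaps of all merges is
at most $20M$. If $x_0$ is the largest of the nonnegative numbers
$x_0,\dots,x_h$, then squaring shows that
\begin{equation}\label{eq:sqrt}
\sqrt{x_0+\dots+x_h}\ \le\ \sqrt{x_0}+\tfrac12\big(\sqrt{x_1}+\dots+\sqrt{x_h}\big).
\end{equation}
For a merge, put $m=\min(|P|,|P'|)$. The sum of $\sqrt{|P|}$ over all patches
starts at $M$, and by \eqref{eq:sqrt} each merge lowers it by at least
$\sqrt m/2$. Hence $\sum\sqrt m\le2M$, summed over all merges.

Let $\Phi$ be the sum of the square roots of the lengths of all regions of all
patches. There are $3M$ half-arcs, so $0\le\Phi\le3M$. Consider a merge with
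$a\ge a'$, say, so that $a'\le3m$. Let $\ell$ be the maximal length of a gap,
and let $s$ be the sum of $\sqrt{\ell_i}$ over the small gaps. By
\eqref{eq:gaps} we have $a\le\sum\ell_i+a'$, so \eqref{eq:sqrt} gives
$\sqrt a\le\sqrt\ell+s/2+\sqrt{a'}$. Thus $\Phi$ changes by
\[
\sqrt\ell+s-\sqrt a-\sqrt{a'}\ \ge\ s/2-2\sqrt{3m}.
\]
Summing over all merges, we get $\sum s\le2(3M+4\sqrt3\,M)<20M$, as claimed.

\smallskip\noindent\emph{The count.}
List the pairs given to the decoder, and append pairs $(0,0)$ to obtain a
sequence $(p_j,q_j)_{j=1}^N$. The positive integers
$m_j=\lfloor\sqrt{p_j+q_j}\rfloor+1$ have sum at most $21M$. So they can be
chosen in at most $\binom{21M}{N}\le(21e\mu)^N$ ways. Since $p_j,q_j<m_j^2$,
they leave at most $\prod m_j^4\le(21\mu)^{4N}$ choices for the pairs, by the
inequality of arithmetic and geometric means. There are fewer than $(ed)^N$
trees, and at most $(3e\mu)^N$ strings of answers. As $\mu\le d^3/6$, the total
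is at most $(3e^3\,21^5\,d\mu^6)^N\le(6000\,d^{19})^N$.
\end{proof}

\section{On shellable spheres}

From now on $d\ge3$, and we identify a closed $d$-manifold with its set of
facets. If it has $N$ facets, then $N\ge d+2$. It has at most $N$ vertices,
because each vertex lies in at least $d+1$ facets. Our goal is the following
theorem.

\begin{thm}\label{thm:shellable}
There are at most $d^{O(N/d)}$ shellable $d$-spheres with $N$ facets. If
$N>8d^2$ and $N\equiv2\pmod d$, then at least $d^{N/(5d)}$ of them are
boundaries of polytopes.
\end{thm}

\noindent
The lower bound comes from stacked spheres. The upper bound has two steps.
First we show that an orientable manifold with labeled vertices is nearly
determined by $O(N/d)$ of its facets. Then we use the shelling to specify these
facets with $O(\log d)$ bits each.

\subsection{Many spheres are stacked}

A \emph{stacked} $d$-sphere is the boundary of a tree of $m$ simplices of
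dimension $d+1$. It has $dm+2$ facets, and it determines the tree
\cite[Section~4]{BZ}. It bounds a polytope, so it is shellable \cite{BrM}. The
next lemma is the lower bound of \cite{BZ}, made uniform in $d$.

\begin{lemma}\label{lem:stacked}
For $m\ge24$, there are at least $\min(d,m/8)^{m/4}$ stacked $d$-spheres with
$dm+2$ facets.
\end{lemma}

\begin{proof}
Let $k=\min(d,\lfloor m/8\rfloor)\ge3$. Cones over non-isomorphic trees of
simplices are non-isomorphic trees of simplices, so $t_{d+1}(m)\ge t_{k+1}(m)$.
Using \eqref{eq:trees} and $m^2\le2^m\le(k+1)^{m/2}$, we get
\[
t_{k+1}(m)\ \ge\ \frac{(k+1)^m}{(k+1)^2m^2\,(k+1)^k}\ \ge\ (k+1)^{m/2-k-2}
\ \ge\ (k+1)^{m/4}.\qedhere
\]
\end{proof}

\subsection{Few facets nearly determine a manifold}

\begin{definition}
Let $K$ be a family of $(d+1)$-sets. A $d$-set is \emph{covered} by $K$ if it
lies in a member of $K$. The \emph{span} $\spn K$ is the family of all
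$(d+1)$-sets that have at least three $d$-subsets covered by $K$.
\end{definition}

The span is monotone in $K$, it contains $K$, and it uses no vertices other
than those of~$K$. For a closed $d$-manifold $S$ and a $(d+1)$-set $A$, let
$r(A)$ be the number of ridges of $S$ contained in $A$. Thus $A\in\spn S$ if
and only if $r(A)\ge3$.

\begin{lemma}\label{lem:span}
If $S$ is a closed $d$-manifold with $N$ facets, then
\[
|\spn S|\le2d^3N\qquad\text{and}\qquad
\sum_{A\in\spn S}\Big(\frac{r(A)}{d+1}\Big)^3\le45N .
\]
\end{lemma}

\begin{proof}
If $A-x$, $A-y$, $A-w$ are three ridges of $S$, then $xyw$ is a $3$-cycle in
the link of the $(d-3)$-face $A-x-y-w$. This link is a $2$-sphere, with $v$
vertices, say. Repeatedly deleting a vertex of degree at most five shows that
its graph has at most $10v$ cycles of length three. The link has $2v-4\ge v$
triangles, and all such links together have $\binom{d+1}3N$ triangles. Hence
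\[
\sum_A\binom{r(A)}3\ \le\ 10\binom{d+1}3N .
\]
Both claims follow, since $\binom{d+1}3\le d^3/6$, and $\binom r3\ge(r/3)^3\ge1$
for $r\ge3$.
\end{proof}

We need Bennett's inequality \cite{Bennett}. Let $X$ be a sum of independent
random variables, each of which differs from its mean by at most $1$, and let
$\operatorname{Var}X\le v$. Then
$\Pr(|X-\mathbb EX|\ge t)\le2\exp(-v\,h(t/v))$, where $h(u)=(1+u)\log(1+u)-u$.
Since $h(u)\ge\frac u2\log(1+u)$, this gives
\begin{equation}\label{eq:bennett}
\Pr\big(|X-\mathbb EX|\ge t\big)\ \le\ 2\,(1+t/v)^{-t/2}.
\end{equation}

\begin{prop}\label{prop:sample}
Let $\mathcal S$ be a family of labeled closed orientable $d$-manifolds, each
with $N$ facets and with vertices in $\{1,\dots,N\}$. Then one can choose a
subfamily $\mathcal S'$ with $|\mathcal S'|\ge|\mathcal S|/2$, and for each
$S\in\mathcal S'$ a set $K(S)\subseteq S$ of $O(N/d)$ facets, so that the map
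$S\mapsto K(S)$ takes each value at most $d^{O(N/d)}$ times.
\end{prop}

\begin{proof}
Let $U$ be the family of all $(d+1)$-subsets of $\{1,\dots,N\}$, each oriented
by the increasing order. For $S\in\mathcal S$ fix a fundamental cycle
$z\in\{0,\pm1\}^U$; its support is $S$. For distinct $A,B\in U$, let
$\varepsilon(A,B)$ be the scalar product of the chains $\partial A$ and
$\partial B$. It is $\pm1$ if $|A\cap B|=d$, and $0$ otherwise. Taking the
scalar product of $\partial z=0$ with $\partial A$, we obtain
\begin{equation}\label{eq:mean}
(d+1)\,z_A\ =\ -\sum_{B\ne A}\varepsilon(A,B)\,z_B\qquad\text{for all }A\in U .
\end{equation}
The sum has at most $2r(A)$ nonzero terms. We will estimate it from random
samples of increasing density, and use each estimate to predict $z$ on the next
sample.

\smallskip\noindent\emph{The estimates.}
Let $J=\lceil(d+1)/12\rceil$. For $1\le j\le J$, let $R_j$ contain each member
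of $U$ with probability $\min(1,\frac{12j}{d+1})$, all choices being
independent. Note that $R_J=U$. The same sets $R_j$ are used for all $S$. Put
$z^0=0$. For $1\le j<J$ and $A\in U$, put
\[
X^j_A\ =\ -\sum_{B\in R_j,\ B\ne A}\varepsilon(A,B)\,z_B ,
\]
and let $z^j_A$ be the integer nearest to $X_A^j/(12j)$, with ties rounded
down. For $0\le j<J$, let $W_j=\{A\in U: z^j_A\ne z_A\}$ be the set of errors.

Let $1\le j<J$. By \eqref{eq:mean} we have $\mathbb EX^j_A=12j\,z_A$. So an
error at $A$ requires a deviation of at least $6j$ from the mean. If
$r(A)\le2$, then $z_A=0$ and $|X^j_A|\le4$, so there is no error. Thus
$W_j\subseteq\spn S$. For $A\in\spn S$ put $\theta=r(A)/(d+1)\le1$. The
variance of $X^j_A$ is at most $24j\theta$, so \eqref{eq:bennett} yields
\[
\Pr(A\in W_j)\ \le\ 2\Big(1+\frac1{4\theta}\Big)^{-3j}
\ \le\ 2\,(4\theta)^3\Big(\frac45\Big)^{3j-3}
\ =\ 250\,\theta^3\Big(\frac45\Big)^{3j}.
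\]
By Lemma~\ref{lem:span}, we conclude that
\begin{equation}\label{eq:errors}
W_j\subseteq\spn S\qquad\text{and}\qquad
\mathbb E|W_j|\le11250\,(4/5)^{3j}N .
\end{equation}
This also holds for $j=0$, because $W_0=S$.

\smallskip\noindent\emph{The corrections.}
Define
\[
D(S)=\{(j,A,z_A):\ 1\le j\le J,\ A\in R_j\cap W_{j-1}\}.
\]
Once the sets $R_j$ are fixed, $D(S)$ determines $S$. Indeed, $z^{j-1}$ and
$D(S)$ determine the restriction of $z$ to $R_j$. For $j<J$ this restriction
determines $z^j$, and for $j=J$ it is all of~$z$.

Since $R_j$ is independent of $W_{j-1}$, we get from \eqref{eq:errors} that
\[
\mathbb E|D(S)|\ \le\ \sum_{j\ge1}\frac{12j}{d+1}\cdot11250\,(4/5)^{3j-3}N
\ \le\ \frac{cN}{d}
\]
for an absolute constant $c$. By Markov's inequality, each $S$ satisfies
$|D(S)|\le2cN/d$ with probability at least $1/2$. Hence we can fix the sets
$R_j$ so that at least half of the members of $\mathcal S$ satisfy this
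inequality. These members form $\mathcal S'$.

Let $S\in\mathcal S'$. Each set $A$ that occurs in $D(S)$ lies in $\spn S$, so
we can choose at most three facets of $S$ that cover three $d$-subsets of $A$.
Let $K(S)$ consist of all chosen facets; there are at most $6cN/d$ of them. If
$K(S)=K$, then $D(S)$ is a subset of $\{1,\dots,J\}\times\spn K\times\{0,\pm1\}$.
This set has at most $6d^4N$ elements, by Lemma~\ref{lem:span}. By
\eqref{eq:small} there are at most $d^{O(N/d)}$ possibilities for $D(S)$, and
hence for $S$.
\end{proof}

\subsection{Shellings have short summaries}

Let $K\subseteq S$. We say that a facet of $S$ is \emph{near} $K$ if it lies in
$\spn{S\cap\spn K}$. The members of $K$ are near $K$, and a facet that is near
$K$ remains so when $K$ grows.

\begin{prop}\label{prop:summary}
For all $d\ge3$ and $N$, there is a collection $\mathcal K$ of at most
$d^{O(N/d)}$ families of $(d+1)$-sets with the following property. The vertices
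of any shellable $d$-sphere $S$ with $N$ facets can be labeled by distinct
elements of $\{1,\dots,N\}$ so that, for some $K\in\mathcal K$, we have
$K\subseteq S$ and all facets of $S$ are near $K$.
\end{prop}

\begin{proof}
We construct $K$ along a shelling $F_1,\dots,F_N$. As we do so, we leave notes
on some facets, from which a decoder can rebuild $K$. A note on a facet $F$ is
of one of three types:
\begin{compactenum}[(a)]
\item ``add $F$'';
\item for some $x\in F$: ``add $F-x+w$, where $w$ is a new vertex'';
\item for some distinct $x,u\in F$: ``record the vertex $u$ for the face
$\sigma=F-x-u$''.
\end{compactenum}
As soon as two vertices $u,v$ have been recorded for the same face $\sigma$,
the set $\sigma+u+v$ is to be added. There are $(d+1)^2+1$ possible notes on
each facet.

\smallskip\noindent\emph{Writing the notes.}
Start with $K=\{F_1\}$. Before step $i$, where $i=2,\dots,N$, the facets
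$F_1,\dots,F_{i-1}$ are near $K$. If $F_i$ is also near $K$, we do nothing.
Otherwise the step is \emph{active}, and there are two cases.
\begin{compactitem}[--]
\item If $F_i$ meets the earlier facets in a single ridge $F_i-w$, then $F_i$
is the first facet that contains $w$. On the earlier facet that contains
$F_i-w$, we leave the note of type (b) that describes $F_i$.
\item Otherwise, we can write $F_i=\sigma+u+v$ so that the ridges $\sigma+u$
and $\sigma+v$ lie in earlier facets. On these two facets we leave the notes of
type (c) that record $u$ and $v$, respectively, for $\sigma$.
\end{compactitem}
The one or two facets that have just received a note are near $K$. For each of
them, we choose at most three members of $S\cap\spn K$ that cover three of its
ridges. We leave notes of type (a) on the chosen facets, and add them to $K$.
After this, the facets with the new notes of type (b) or (c) lie in $\spn K$.
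Finally we add $F_i$ to $K$.

\smallskip\noindent\emph{Few steps are active.}
Let $c(F)$ be the number of ridges of $F$ covered by $K$, and let
$\Psi=\sum_{F\in S}\min(3,c(F))$. Then $\Psi\le3N$, and $\Psi$ never decreases.
At the start of an active step, $F_i$ is not near $K$. So $F_i\notin K$, and at
most two of the $d+1$ neighbors of $F_i$ in the dual graph lie in $\spn K$. Let
$F$ be any other neighbor. Then $c(F)\le2$. Moreover, the ridge $F\cap F_i$ is
not covered, since neither of its two facets is in $K$. It is covered after the
step. Hence $\Psi$ grows by at least $d-1$, and there are at most $3N/(d-1)$
active steps. Each of them produces at most eight notes.

\smallskip\noindent\emph{The notes are unambiguous.}
Each vertex is introduced by at most one note of type (b), and the vertices of
$F_1$ by none. Next, let $\sigma$ be a $(d-2)$-face. By the shelling condition,
each node of the cycle $G_\sigma$ except the first has an earlier neighbor in
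this cycle. So the nodes that precede a given one form a path. If both
neighbors of $F_i$ in $G_\sigma$ are earlier, then $F_i$ is therefore the last
node of $G_\sigma$. Hence vertices are recorded for $\sigma$ in at most one
step.

\smallskip\noindent\emph{Reading the notes.}
Label the vertices of $F_1$ by $1,\dots,d+1$. The decoder keeps a family $K'$,
initially $\{F_1\}$. While $\spn{K'}$ has a member that it has not examined, it
picks one, and asks for each possible note whether that member carries it. (For
a set that is not a facet, all answers are negative.) It carries out the notes
that it finds, labeling each new vertex by the least unused positive integer.

Only notes of type (b) bring new vertices into $K'$. By the previous paragraph,
no vertex is labeled twice, and each note has its intended effect regardless of
when it is read. So $K'$ is always contained in the final family $K$.
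Conversely, whenever we added a facet to $K$, the notes responsible for it were
on facets in the span of those added before. By induction, the decoder
eventually adds that facet too. So it stops with $K'=K$. All vertices of $S$
are then labeled, since all facets are near $K$.

By Lemma~\ref{lem:span}, the decoder asks at most $2d^3N\,((d+1)^2+1)$
questions. At most $24N/(d-1)$ answers are positive. By \eqref{eq:small}, the
collection $\mathcal K$ of its outputs has at most $d^{O(N/d)}$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shellable}]
Let $\mathcal S$ contain one copy $S$ of each shellable $d$-sphere with $N$
facets, labeled as in Proposition~\ref{prop:summary}. Apply
Proposition~\ref{prop:sample} to $\mathcal S$. Let $S\in\mathcal S'$, and let
$K_0\in\mathcal K$ be the family that Proposition~\ref{prop:summary} assigns to
it. All members of $K(S)$ are near $K_0$. So there is a family
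$K_1\subseteq S$ with
\[
K_1\subseteq\spn{K_0},\qquad K(S)\subseteq\spn{K_1},\qquad
|K_1|\le3|K(S)|=O(N/d).
\]
Both spans have at most $2d^3N$ members, by Lemma~\ref{lem:span}. Now choose
$K_0$, $K_1$, $K(S)$ and $S$, in this order. Each time there are at most
$d^{O(N/d)}$ options: by Proposition~\ref{prop:summary} for the first choice,
by \eqref{eq:small} for the next two, and by Proposition~\ref{prop:sample} for
the last. Since $N>d$, we get $|\mathcal S|\le2|\mathcal S'|\le d^{O(N/d)}$.

For the lower bound, write $N=dm+2$. If $N>8d^2$, then $m\ge8d$, and
Lemma~\ref{lem:stacked} gives at least $d^{m/4}\ge d^{N/(5d)}$ stacked spheres.
\end{proof}

Boundaries of polytopes are shellable \cite{BrM}, so we obtain:

\begin{cor}
For $N>8d^2$ and $N\equiv2\pmod d$, there are $d^{\Theta(N/d)}$ combinatorial
types of simplicial $(d+1)$-polytopes with $N$ facets.
\end{cor}

\begin{remark}
The proof of Proposition~\ref{prop:summary} relies on the fact that a shelling
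introduces each vertex only once. A local construction starts from $N+d$ copies
of vertices, and it may pass through the same part of the sphere many times
before these copies are identified. This is why the argument does not extend to
all LC spheres.
\end{remark}

\section{Upper bounds for arbitrary spheres}

Without a shelling, we can still specify the facets of
Proposition~\ref{prop:sample} with $O(\log N)$ bits each.

\begin{thm}\label{thm:all}
For $d\ge3$, there are at most $N^{O(N/d)}$ closed orientable $d$-manifolds
with $N$ facets. In particular, this bounds the number of $d$-spheres.
\end{thm}

\begin{proof}
Let $\mathcal S$ contain one copy of each such manifold, with vertices in
$\{1,\dots,N\}$ and with $F_1=\{1,\dots,d+1\}$ as a facet. Apply
Proposition~\ref{prop:sample}, and let $S\in\mathcal S'$.

The dual graph of $S$ is connected and $(d+1)$-regular. Start with $Z=\{F_1\}$.
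While some node has distance at least three from $Z$, add to $Z$ a node at
distance exactly three. The closed neighborhoods of the members of $Z$ are
disjoint, so $|Z|\le N/(d+2)$. Adding at most two nodes for each member of $Z$
makes $Z$ connected. Every node has distance at most two from $Z$. Hence
$K(S)\cup\{F_1\}$ lies in a connected set $K^+$ of at most
$3|Z|+2|K(S)|=O(N/d)$ nodes.

The set $K^+$ is traced out by a walk of length $O(N/d)$ that starts at $F_1$.
Each step exchanges one vertex for another, which can be done in at most
$(d+1)N\le N^2$ ways. So there are at most $N^{O(N/d)}$ choices for $K^+$. Then
there are $2^{O(N/d)}$ choices for its subset $K(S)$, and $d^{O(N/d)}$ choices
for $S$. Since $d<N$, the theorem follows.
\end{proof}

\begin{cor}\label{cor:poly}
Fix $1<a\le b$. Let $d$ be large, $d^a\le N\le d^b$, and $N\equiv2\pmod d$.
Then every class of $d$-spheres that contains the stacked ones has
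$d^{\Theta(N/d)}$ members with $N$ facets, where the constants depend only on
$a$ and $b$. This applies to shellable, constructible, LC and arbitrary
spheres.
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:all} and $N\le d^b$. The lower
bound follows from Lemma~\ref{lem:stacked}, with $m=(N-2)/d\ge d^{a-1}-1$.
\end{proof}

Finally, we show what it would take to improve Theorem~\ref{thm:all} for large
$N$. Let $s_d(N)$ be the number of $d$-spheres with $N$ facets, and put
\[
\gamma_d=\limsup_{N\to\infty}\frac{\log s_d(N)}{N\log N}.
\]

\begin{cor}
Either $\gamma_d=\Theta(1/d)$ as $d\to\infty$, or $s_d(N)\le N^{o(N)}$ in every
fixed dimension~$d$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:all} gives $\gamma_d=O(1/d)$. Suppose that $\gamma_{d_0}>0$
for some $d_0$, and let $k\ge1$. The join of a $d_0$-sphere $S$ with $N$ facets
and the boundary of a $k$-simplex is a $(d_0+k)$-sphere with $(k+1)N$ facets.
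The sphere $S$ is the link of one of the at most $2^{d_0+k+1}(k+1)N$ faces of
this join. So each join arises from at most that many spheres $S$, and
therefore $\gamma_{d_0+k}\ge\gamma_{d_0}/(k+1)$.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{BM} B. Benedetti and G. Menara, \emph{Constructible unshellable
spheres}, arXiv:2611.39748 (2026).

\bibitem{BP} B. Benedetti and M. Pavelka, \emph{2-LC triangulated manifolds are
exponentially many}, arXiv:2106.12136 (2021).

\bibitem{BZ} B. Benedetti and G. M. Ziegler, \emph{On locally constructible
spheres and balls}, Acta Math. 206 (2011), 205--243.

\bibitem{Bennett} G. Bennett, \emph{Probability inequalities for the sum of
independent random variables}, J. Amer. Statist. Assoc. 57 (1962), 33--45.

\bibitem{BrM} H. Bruggesser and P. Mani, \emph{Shellable decompositions of
cells and spheres}, Math. Scand. 29 (1971), 197--205.

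\bibitem{CP} G. Chapuy and G. Perarnau, \emph{On the number of coloured
triangulations of $d$-manifolds}, arXiv:1807.01022 (2018).

\bibitem{DJ} B. Durhuus and T. Jonsson, \emph{Remarks on the entropy of
3-manifolds}, Nuclear Phys. B 445 (1995), 182--192.

\bibitem{DP} B. Durhuus and M. Pavelka, \emph{Counting triangulated 3-spheres,
nuclei, and polyhedra}, arXiv:2611.16518 (2026).

\bibitem{GHL} A. Georgakopoulos, J. Haslegrave and J. Larsson Danielsson,
\emph{Random triangulations of the $d$-sphere with minimum volume},
arXiv:2409.00235 (2024).

\bibitem{Gromov} M. Gromov, \emph{Spaces and questions}, Geom. Funct. Anal.,
Special Volume (2000), 118--161.

\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs
without 4-cycles}, Discrete Math. 41 (1982), 167--172.

\bibitem{Mogami} T. Mogami, \emph{On the entropy bound of three dimensional
simplicial gravity}, arXiv:hep-lat/9503023 (1995).

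\bibitem{Rivasseau} V. Rivasseau, \emph{Spheres are rare}, arXiv:1303.7371
(2013).

\bibitem{Sapozhenko} A. A. Sapozhenko, \emph{On the number of connected subsets
with given cardinality of the boundary in bipartite graphs}, Metody Diskret.
Analiz. 45 (1987), 42--70.

\bibitem{STT} D. D. Sleator, R. E. Tarjan and W. P. Thurston, \emph{Short
encodings of evolving structures}, SIAM J. Discrete Math. 5 (1992), 428--450.

\bibitem{Tutte} W. T. Tutte, \emph{A census of planar triangulations}, Canad.
J. Math. 14 (1962), 21--38.

\bibitem{Yang} Y. Yang, \emph{The Nevo--Santos--Wilson spheres are shellable},
arXiv:2305.03186 (2023).

\end{thebibliography}
\end{small}

\end{document}
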